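# A short proof of Moeckel's scattering theorem for the isosceles three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moeckel showed that, at positive energy, an incoming isosceles shape scatters to a large explicit range of outgoing shapes. We give a short proof, which also covers degenerate incoming shapes. We label solutions by their moment of least size, so that none of them has a triple collision. The theorem then follows from one differential inequality, one scalar equation and the Poincaré–Miranda theorem.

## 1. Introduction

Take masses $1,1,m$ forming an isosceles triangle with base $\sqrt2\,x\ge0$ and signed height $y/\sqrt\mu$, where $\mu=2m/(2+m)$. Newton's equations for $q=(x,y)$ are $\ddot q=\nabla U$, with
$$U=\frac1{\sqrt2\,x}+U_1(x,y),\qquad U_1=\frac{2m}{\sqrt{x^2/2+y^2/\mu}}.$$
The energy is $h=\frac12|\dot q|^2-U$. Binary collisions, where $x=0$, are regularized. Write $q=r(\cos\theta,\sin\theta)$ and call $\theta\in[-\frac\pi2,\frac\pi2]$ the *shape*.

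We say that $\theta_-$ *scatters to* $\theta_+$ if some solution of energy $h>0$ has $\theta(t)\to\theta_\pm$ as $t\to\pm\infty$. The scaling $q\mapsto\lambda q(\lambda^{-3/2}t)$ preserves shapes and divides $h$ by $\lambda$. The relation is therefore the same for every $h>0$.

Let $\epsilon_1\approx0.378532$ and $\epsilon_2\approx2.661993$ be Simó's critical masses [9, 10]. Their definition is recalled in §6.

**Theorem.** *Let $\theta_\pm\in[-\frac\pi2,\frac\pi2]$. Then $\theta_-$ scatters to $\theta_+$ in each of the following cases.*

- **(I)** $m<\epsilon_1$, $\ \theta_+\ne-\theta_-$, *and* $\theta_-\theta_+\le0$.
- **(II)** $m>\epsilon_1$, $\ m\neq\epsilon_2$, *and* $\theta_+\ne-\theta_-$.
- **(III)** $m>\epsilon_2$ *and* $\theta_+=-\theta_-\ne\pm\frac\pi2$, *provided that* $\theta_-\ne0$ *or* $m<\frac{55}4$.

**Previous work.** For $\theta_-\ne\pm\frac\pi2$ this is the main result of Moeckel [8, Propositions 18–20], whose proof is the only one I know. He fixes $\theta_-$ and follows the incoming solutions from nearly free motion to triple collision. His argument uses:

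- Chazy's asymptotic theory [2];
- a boundary manifold at infinity, with the analytic linearization of Duignan, Moeckel, Montgomery and Yu [5];
- a shadowing lemma for binary collisions at infinity;
- connecting orbits from infinity to triple collision, and an analysis of the solutions near them.

Related results for the anisotropic Kepler problem and for strong forces were proved variationally by Yu [11] and by Lie and Yu [7].

**What is new.** The proof below needs none of these four ingredients. It varies both limit shapes at once, over a family of solutions on which they are everywhere continuous. All three cases, with their endpoints and the additional values $\theta_-=\pm\frac\pi2$, follow from one criterion, Proposition 3.

As in [8], Simó's numerical classification identifies the mass ranges. The appendix, which the proof does not use, derives the required qualitative part of that classification analytically.

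The idea of comparing nearly free motion with zero-energy motion is Moeckel's. The condition $Q-P>\pi$ in Proposition 3 also appears in [7, 11], and [11] has a relative of Lemma 1 for bounded shape potentials. Equation (4) is standard; see for example [3].

## 2. Solutions labelled by their pericenter

We have $U=V(\theta)/r$, where
$$\sqrt2\,V(\theta)=\frac1{|\cos\theta|}+\frac{4m}{\sqrt{1+\frac2m\sin^2\theta}}.$$
Regard $V$ as an even, $\pi$-periodic function on $\mathbb R$, equal to $+\infty$ at the *collision angles* $\frac\pi2+\pi\mathbb Z$. Note that $\sqrt V$ is locally integrable. On $[0,\frac\pi2)$,
$$\sqrt2\,V'=\sin\theta\cos\theta\left[\cos^{-3}\theta-8\left(1+\tfrac2m\sin^2\theta\right)^{-3/2}\right].$$
The bracket increases from $-7$ to $\infty$ and vanishes at the equilateral shape $l$. So $V$ is minimal exactly at the *Lagrange angles* $\pm l+\pi\mathbb Z$, and
$$V'>0\ \text{ on }(l,\tfrac\pi2)\cup(\pi-l,\pi),\qquad \sqrt2\,V(0)=1+4m,\qquad\sqrt2\,V''(0)=-7.\tag1$$

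**Regularization.** Following Levi-Civita, put $x=\xi^2$, $\eta=2\xi\dot x$, $p=\dot y$ and $dt=\xi^2ds$. Regularized solutions are the orbits, in the time $s$, on the zero level of the Hamiltonian
$$K=\frac{\eta^2}8-\frac1{\sqrt2}+\xi^2\Big(\frac{p^2}2-U_1(\xi^2,y)-h\Big).$$
This Hamiltonian is smooth for $r>0$. At $\xi=0$ we have $d\xi/ds=\eta/4\ne0$, so collisions are isolated and $\xi$ changes sign at each of them.

Let $\phi\in\mathbb R$ be a continuous polar angle of the point $(\xi|\xi|,y)$. Then $\sin\phi=\sin\theta$, and $\phi$ *crosses* every collision angle that it reaches. Between collisions,
$$\dot r^2+r^2\dot\phi^2=2h+\frac{2V(\phi)}r,\qquad\frac d{dt}(r\dot r)=2h+\frac{V(\phi)}r,\qquad\frac d{dt}(r^2\dot\phi)=\frac{V'(\phi)}r.\tag2$$
The quantity $r\dot r=\frac12\xi\eta+yp$ is continuous through collisions.

**The family.** For $h\ge0$ and $c\in\mathbb R$, consider the solution of energy $h$ that has
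$$r=1,\qquad\dot r=0,\qquad\phi=c,\qquad\phi\text{ increasing}\qquad\text{at }t=0.$$
Its initial momenta are $(\eta,p)=\sigma\cdot(-2\sin c,\ \xi)$, where $\sigma=\sqrt{2|\cos c|\,(h+V(c))}$. The factor $\sigma$ extends continuously to the collision angles, so the initial data are continuous in $(h,c)$.

By (2), $\dot r$ has the sign of $t$, and
$$r^2\ge1+2ht^2.\tag3$$
In particular there is no triple collision.

The solution exists for all $t$. Indeed, on a bounded $t$-interval the inequality $r\ge1$ bounds $\dot p=\partial_yU_1$, hence also $p$ and $y$. The energy bounds $\dot x$ wherever $x\ge1$, hence also $x$. Then $K=0$ bounds $\eta$. So a half-orbit on which $t$ stayed bounded would be precompact, with $\int\xi^2ds<\infty$. Its limit set would contain an orbit with $\xi\equiv0$, and there is no such orbit.

We thus obtain a continuous function $\phi(t;h,c)$. The difference $\phi-c$ is $2\pi$-periodic in $c$. The symmetry $\phi(-t;h,-c)=-\phi(t;h,c)$ turns each statement about the future into one about the past.

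## 3. The limit angles

**Lemma 1.** *For $h>0$, the function $\phi(t;h,c)$ extends to $t\in[-\infty,\infty]$, continuously in all three variables. Given $d>\frac\pi2$, if $h$ is large enough then $|\phi(t;h,c)-c|<d$ for all $t\in[-\infty,\infty]$ and all $c$.*

*Proof.* Let $t\ge0$. By (2), the continuous function $D=2hr^2-(r\dot r)^2$ has derivative $-2\dot rV\le0$. Hence $D\le2h$. With $\kappa=h^{-1/2}$, this gives
$$r^4\dot\phi^2=D+2rV\le2h+2rV\le2h(1+\kappa V)(1+\kappa r).$$
Put $\tau=\sqrt{2h}\,t$ and $G_h(\phi)=\int_0^\phi(1+\kappa V)^{-1/2}$. Then $G_h$ is an increasing homeomorphism of $\mathbb R$ that depends continuously on $h$. By (3),
$$\Big|\frac d{d\tau}G_h(\phi)\Big|\le\frac{\sqrt{1+\kappa r}}{r^2}\le\frac1{1+\tau^2}+\frac{\sqrt\kappa}{(1+\tau^2)^{3/4}}.$$
The right side is integrable. So $G_h(\phi)$ converges as $t\to\infty$, locally uniformly in $(h,c)$. This proves the first claim.

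Integration also gives $|G_h(\phi)-G_h(c)|\le\frac\pi2+C\sqrt\kappa$, with an absolute constant $C$. As $h\to\infty$, dominated convergence and periodicity give $|G_h(c\pm d)-G_h(c)|\to d$, uniformly in $c$. So for large $h$ the angle $\phi$ cannot reach $c\pm d$. ∎

## 4. Zero energy

Let $h=0$ and use McGehee's variables $v=r^{1/2}\dot r$ and $w=r^{3/2}\dot\phi$. By (2),
$$v^2+w^2=2V,\qquad\dot v=\tfrac12r^{-3/2}w^2.$$
As long as $w>0$, it follows that
$$\frac{dv}{d\phi}=\frac12\sqrt{2V(\phi)-v^2},\qquad(\phi,v)\in\Omega=\{v^2<2V(\phi)\}.\tag4$$
The open set $\Omega$ contains the vertical lines over the collision angles. On $\Omega$ the right side of (4) is locally Lipschitz in $v$, and it is bounded by the locally integrable function $\sqrt{V/2}$. So existence, uniqueness and continuous dependence hold, in Carathéodory's sense.

Let $v_c$ be the maximal solution of (4) with $v_c(c)=0$, and let $(L(c),R(c))$ be its domain. Since $V$ is even, $L(c)=-R(-c)$.

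**Definition.** An interval $[\alpha,\beta]$ is *swept* if $L(c)<\alpha$ and $\beta<R(c)$ for some $c$.

**Lemma 2.**

- (a) *$L$ and $R$ are nondecreasing.*
- (b) *If $c<b<R(c)$, then $\phi(t;0,c)=b$ for some $t>0$.*
- (c) *Modulo $\pi$, $R(c)$ never lies in $(l,\frac\pi2]\cup(\pi-l,\pi)$. If $m<\frac{55}4$, then also $R(c)\notin\pi\mathbb Z$.*

*Proof.* (a) Suppose that $c<c'$ and $R(c')<R(c)$. Graphs of solutions cannot cross, so $0\le v_{c'}<v_c$ on $[c',R(c'))$. This part of the graph of $v_{c'}$ then stays in a compact subset of $\Omega$, contradicting maximality. The claim for $L$ follows by symmetry.

(b) On $[c,b]$, the function $w=\sqrt{2V-v_c^2}$ has a positive lower bound. So the solution obeys (4) until it reaches $b$. Meanwhile $d\log r/d\phi=v/w$ is bounded. Hence $r$ is bounded, and $\dot\phi=r^{-3/2}w$ has a positive lower bound.

(c) Suppose that $b=R(c)$ is one of the excluded values. Since $\sqrt V$ is locally integrable, $v=v_c$ has a finite positive limit at $b$. By maximality the limit point is not in $\Omega$. So $b$ is not a collision angle, and $w\to0$ as $\phi\to b$.

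Just to the left of $b$ we have $V'>0$, by (1). Differentiating $w^2=2V-v^2$ with respect to $\phi$ gives
$$w'=\frac{V'}w-\frac v2\ge-\frac v2.$$
Integrating from $\phi$ to $b$ shows that $z=w/(b-\phi)$ is bounded near $b$. On the other hand,
$$(b-\phi)z'=z+\frac{V'}{(b-\phi)z}-\frac v2\ \ge\ 2\sqrt{\frac{V'}{b-\phi}}-\frac v2.$$
If $V'(b)>0$, the right side tends to $+\infty$. If $b\in\pi\mathbb Z$, it tends to $2\sqrt{-V''(0)}-\sqrt{V(0)/2}$. By (1), this is positive exactly when $56>1+4m$, that is, when $m<\frac{55}4$.

In either case $z'\ge\delta/(b-\phi)$ near $b$, for some $\delta>0$. So $z\to\infty$, a contradiction. ∎

## 5. The scattering criterion

We use the Poincaré–Miranda theorem. It says that two continuous functions on a square have a common zero if the first is positive on one side and negative on the opposite side, and the second behaves likewise on the other two sides.

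**Proposition 3.** *Let $[\alpha,\beta]$ be swept, and suppose that $\beta$ and $-\alpha$ lie in $[l,\frac\pi2]\cup[\pi-l,\pi]$ modulo $\pi$. If*
$$\alpha\le P,\qquad Q\le\beta,\qquad Q-P>\pi,$$
*then some solution of positive energy has $\phi(-\infty)=P$ and $\phi(+\infty)=Q$.*

*Proof.* **Step 1: modified limit angles.** For $h>0$, let
$$M(h,c)=\max_{0\le t\le\infty}\phi(t;h,c).$$
By Lemma 1, $M$ is continuous. We claim that $M=\beta$ implies $\phi(+\infty)=\beta$.

Otherwise the maximum $\beta$ is attained at a finite time $t>0$. Collision angles are crossed, so $\beta$ is not one of them, and $V'(\beta)\ge0$ by hypothesis. At the maximum, $\dot\phi=0$ and (2) gives $V'(\beta)=r^3\ddot\phi\le0$. Thus $\dot\phi=V'(\beta)=0$. By uniqueness the solution is radial, with $\phi$ constant. But $\phi$ increases at $t=0$. This proves the claim.

The claim shows that
$$\Phi_+(h,c)=\begin{cases}\phi(+\infty;h,c)&\text{if }M\le\beta,\\ M&\text{if }M\ge\beta\end{cases}$$
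is well defined and continuous. Define $\Phi_-$ symmetrically, using $\alpha$ and the minimum of $\phi$ over $t\le0$.

If $\Phi_+\le\beta$, then $\Phi_+=\phi(+\infty)$. If $\Phi_-\ge\alpha$, then $\Phi_-=\phi(-\infty)$. It therefore suffices to solve $\Phi_-=P$ and $\Phi_+=Q$.

**Step 2: small $h$.** Choose $c_0$ with $L(c_0)<\alpha$ and $R(c_0)>\beta$. For $c\ge c_0$, Lemma 2(a,b) shows that $\phi(t;0,c)>\beta$ at some time $t\ge0$. This persists for small $h$, uniformly for $c_0\le c\le\beta$ by compactness. For $c>\beta$ it holds at $t=0$ for every $h$. The same argument applies to the past. So for some $h_0>0$,
$$\Phi_+(h_0,c)>Q\quad(c\ge c_0),\qquad\Phi_-(h_0,c)<P\quad(c\le c_0).$$

**Step 3: large $h$.** Apply Lemma 1 with $d=\frac12(Q-P)$, and put $c_1=\frac12(P+Q)$. For some $h_1>h_0$ we have $|\Phi_\pm(h_1,c)-c|<d$ for all $c$. Hence
$$\Phi_+(h_1,c)<Q\quad(c\le c_1),\qquad\Phi_-(h_1,c)>P\quad(c\ge c_1).$$

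**Step 4: a common zero.** By periodicity, $\phi-c$ is bounded for $h_0\le h\le h_1$, and hence so is $\Phi_--c$. Choose $N>\max(|c_0|,|c_1|)$ so that, for these $h$, we have $\Phi_->P$ at $c=N$ and $\Phi_-<P$ at $c=-N$.

The boundary of the rectangle $[h_0,h_1]\times[-N,N]$ now consists of four consecutive arcs:

| Arc | Inequality |
|---|---|
| $(h_0,c_0)\to(h_0,N)$ | $\Phi_+>Q$ |
| $(h_0,N)\to(h_1,N)\to(h_1,c_1)$ | $\Phi_->P$ |
| $(h_1,c_1)\to(h_1,-N)$ | $\Phi_+<Q$ |
| $(h_1,-N)\to(h_0,-N)\to(h_0,c_0)$ | $\Phi_-<P$ |

Map the rectangle homeomorphically onto a square, taking these arcs to its sides. The Poincaré–Miranda theorem gives a common zero of $\Phi_+-Q$ and $\Phi_--P$. ∎

## 6. Proof of the theorem

**The critical masses.** Zero-energy solutions modulo scaling, described by $(\phi,v,w)$, form McGehee's triple collision manifold. Put $v_*=\sqrt{2V(l)}$. The rest points $(\pm l,-v_*,0)$ are saddles [4]. So exactly one orbit leaves each of them with $\phi$ increasing. Call it the *branch from* $\pm l$.

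The masses $\epsilon_1,\epsilon_2$ are defined by Simó's classification [9, 10] of the forward limit of $\phi$ on these branches:

| | $m<\epsilon_1$ | $\epsilon_1<m<\epsilon_2$ | $m>\epsilon_2$ |
|---|---|---|---|
| branch from $l$ | $3\pi/2$ | $3\pi/2$ | $2\pi$ |
| branch from $-l$ | $\pi$ | $3\pi/2$ | $3\pi/2$ |

This is the form used in [8, §9], where the second row appears as its mirror image.

Suppose that the branch from $\lambda_1=\pm l$ has its limit beyond a Lagrange angle $\lambda_2>\lambda_1$. We claim that $[\lambda_1,\lambda_2]$ is swept.

Since $w$ cannot vanish while $|v|<v_*$, the branch reaches $v=0$. It therefore begins as the graph of some $v_c$ with $L(c)=\lambda_1$. If $w$ ever vanishes, then $v\ge v_*$ from that time on, and the only such states over Lagrange angles are rest points. So the branch crosses $\lambda_2$ before $w$ vanishes, that is, $R(c)>\lambda_2$.

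Now decrease $c$ slightly. Then $R(c)>\lambda_2$ still holds, by continuous dependence. Also $L(c)<\lambda_1$, by Lemma 2(a) and the uniqueness of the branch. This proves the claim.

The table thus says that the following intervals are swept:
$$[l,\pi+l]\ \text{ in case (I)},\qquad[-l,\pi+l]\ \text{ in case (II)},\qquad[l,2\pi-l]\ \text{ in case (III)}.\tag5$$
Apply Lemma 2(c) at both ends, using $L(c)=-R(-c)$ and $\epsilon_1<\frac{55}4$. This gives the larger swept intervals
$$[0,\tfrac{3\pi}2]\ \text{ in case (I)},\qquad[-\tfrac\pi2,\tfrac{3\pi}2]\ \text{ in case (II)},\qquad[\delta,2\pi-\delta]\ \text{ in case (III)}.$$
Here $\delta\in(0,l]$ is arbitrary, and $\delta=0$ is allowed if $m<\frac{55}4$. All these intervals satisfy the hypothesis of Proposition 3.

**Conclusion.** The scattering relation is invariant under reflection, which changes the signs of both shapes. It is also invariant under time reversal, which exchanges them.

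In cases (I) and (II), we may assume by reflection that $\theta_-+\theta_+<0$. In case (I), we may also assume by time reversal that $\theta_-\ge0$. Take
$$P=\theta_-,\qquad Q=\pi-\theta_+.$$

In case (III), we may assume by reflection that $0\le\theta_-<\frac\pi2$. Take
$$\delta=\min(\theta_-,l),\qquad P=\theta_-,\qquad Q=2\pi-\theta_-.$$

In each case $[P,Q]$ lies in the swept interval and $Q-P>\pi$. Moreover $\sin P=\sin\theta_-$ and $\sin Q=\sin\theta_+$. Proposition 3 gives the required solution. ∎

## Appendix. The existence of the thresholds

Simó's classification is numerical, and we used only its consequence (5). We show here that computation is needed only to locate the two thresholds.

**Proposition 4.** (a) *If one of the intervals in (5) is swept for some mass, then it is swept for every larger mass, with $l=l(m)$.* (b) *The interval $[l,\pi+l]$ is swept for every mass.*

So (5) holds with no numerical input if $\epsilon_1$ and $\epsilon_2$ are taken to be the infima of the masses for which its second and third intervals are swept. It also follows that (I) holds for all $m<\frac{55}4$, and that (II) holds at $m=\epsilon_2$.

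The proof is a calibration argument, in the spirit of the link between saddle connections and action minimizers in [1]. Part (b) uses a displacement of the kind familiar from Marchal's lemma and [6].

*Proof.* Let $[\lambda_1,\lambda_2]$ be one of the three intervals. A *barrier* is an absolutely continuous function $u$ on it such that
$$u^2+4u'^2\le2V,\qquad u(\lambda_1)=-v_*,\qquad u(\lambda_2)=v_*.$$
A barrier exists if and only if the interval is not swept. Indeed, if the interval is not swept, then by §6 the branch from $\lambda_1$ has $R(c)\le\lambda_2$. Follow it until $v=v_*$ and continue by that constant. Conversely, if $v_c$ is defined on $[\lambda_1,\lambda_2]$, then $|v_c|<v_*$ at both ends. The comparison theorem for (4) would give $u\le v_c$, which fails at $\lambda_2$.

Now put $\xi|\xi|=\sqrt2X$, $y=\sqrt\mu\,Y$, $\rho=\sqrt{X^2+Y^2}$ and $k=2/m$. The Lagrange rays become $|Y|=\sqrt3|X|$. So the interval corresponds to a sector that does not depend on $m$. For $T=m^{-1}\sqrt{(m+2)r}\;u(\phi)$, the barrier inequality reads
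$$\frac{T_X^2}{1+k}+T_Y^2\le\frac k{4|X|}+\frac2\rho.\tag6$$
The boundary conditions read $T=-(k+4)\sqrt{|X|}$ on the first ray and $T=(k+4)\sqrt{|X|}$ on the last.

(a) Let $B=-\sqrt{|X|}$ for $\phi\le\frac\pi2$ and $B=\sqrt{|X|}$ for $\phi\ge\frac\pi2$. For $\delta>0$, the Cauchy–Schwarz inequality gives
$$\frac{(T_X+\delta B_X)^2}{1+k+\delta}\le\frac{T_X^2}{1+k}+\frac\delta{4|X|}.$$
So $T+\delta B$, which is again homogeneous of degree $\frac12$, gives a barrier for the parameter $k+\delta$. A barrier for one mass thus yields a barrier for every smaller mass.

(b) Here the sector is the half-plane $Y\ge\sqrt3X$. Suppose that a barrier exists, and let $f(X)=T(X,\sqrt3X+1)$. By (6), Cauchy–Schwarz and the inequality of the means,
$$|f'|\le\sqrt{(k+4)\Big(\frac k{4|X|}+\frac2\rho\Big)}\le\frac{k+4}{2\sqrt{|X|}}+\sqrt{|X|}\Big(\frac2\rho-\frac1{|X|}\Big).$$
Since $T_Y=O(|X|^{-1/2})$, the boundary values give $f(-N)-f(N)=2(k+4)\sqrt N+o(1)$. Integrate the bound on $|f'|$ over $[-N,N]$ and let $N\to\infty$. With $z=2|X|$ and $\rho_\pm(z)=\sqrt{z^2\pm\sqrt3z+1}$, we obtain
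$$I_++I_-\ge0,\qquad\text{where}\quad I_\pm=\int_0^\infty\sqrt z\,\Big(\frac1{\rho_\pm}-\frac1z\Big)dz.$$
On $[1,\infty)$, use the identity $(2\rho_\pm/\sqrt z)'=(z^{1/2}-z^{-3/2})/\rho_\pm$ and then substitute $z\mapsto1/z$. This gives
$$I_\pm=2\int_0^1\frac{\sqrt z}{\rho_\pm}\,dz-2\rho_\pm(1).$$
Finally, $\rho_+\ge1$, $\rho_-\ge\frac12$ and $\rho_+(1)+\rho_-(1)=\sqrt6$. Hence $I_++I_-\le4-2\sqrt6<0$, a contradiction. ∎
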